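# A short proof of the instability of higher-degree point defects in the planar Landau–de Gennes model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat, Nguyen, Slastikov and Zarnescu proved that radially symmetric Landau–de Gennes defects of degree $k/2$ in the plane are unstable when $|k|\ge2$. We give a self-contained proof of about one page. It rotates the tensor about the azimuthal direction, which leaves the bulk energy unchanged. No profile equations, decay rates or maximum principle are needed, and the proof works for every smooth rotation-invariant potential. As a complement, we show that for the usual quartic potential the symmetry hypothesis can be removed.

## 1. The theorem

Let $\mathcal S_0$ be the space of symmetric traceless real $3\times3$ matrices, with $X\cdot Y=\operatorname{tr}(XY)$. For maps $Q:\mathbb R^2\to\mathcal S_0$, consider the energy
$$
\mathcal F(Q)=\int \Big\{\tfrac12|\nabla Q|^2+f(Q)\Big\}\,dx .
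$$
Critical points are understood with respect to compactly supported variations. The second variation in a direction $P\in C_c^\infty(\mathbb R^2,\mathcal S_0)$ is
$$
\mathcal L[Q](P)=\frac12\int_{\mathbb R^2}\Big\{|\nabla P|^2+D^2f(Q)[P,P]\Big\}\,dx .
$$
The standard bulk potential and its preferred order parameter are
$$
f(X)=-\frac{a^2}{2}|X|^2-\frac{b^2}{3}\operatorname{tr}X^3+\frac{c^2}{4}|X|^4,
\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2},
\tag{1}
$$
where $a^2,b^2,c^2>0$.

Let $(r,\varphi)$ be polar coordinates, and let $\mathcal R(\theta)$ be the rotation of $\mathbb R^3$ about $e_3$ through the angle $\theta$. For $k\in\mathbb Z$ and $s\ne0$, put
$$
n=\big(\cos\tfrac{k\varphi}2,\ \sin\tfrac{k\varphi}2,\ 0\big),\qquad Q_k=s\big(n\otimes n-\tfrac13I\big).
$$
The symmetry condition and the boundary condition are
$$
Q(r,\varphi+\psi)=\mathcal R(\tfrac{k\psi}2)\,Q(r,\varphi)\,\mathcal R(\tfrac{k\psi}2)^{-1}\qquad(\psi\in\mathbb R),
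\tag{2}
$$
$$
|Q(x)-Q_k(x)|\to0\qquad\text{as }|x|\to\infty .
\tag{3}
$$

**Theorem 1.** *Let $f:\mathcal S_0\to\mathbb R$ be smooth, with $f(UXU^{-1})=f(X)$ for all $U\in SO(3)$. Let $s\neq0$ and $|k|\ge2$. Let $Q$ be a smooth critical point of $\mathcal F$ satisfying (2) and (3). Then for every $R>0$ there is $P\in C_c^\infty(\{|x|>R\},\mathcal S_0)$ such that*
$$
\mathcal L[Q](P)<0 .
$$

Taking such perturbations with disjoint supports shows that $Q$ has infinite Morse index.

### Previous results

The main theorem of Ignat, Nguyen, Slastikov and Zarnescu [1, Theorem 1.7] gives a negative direction when $f$ is as in (1), $s=s_+$, and $Q$ is *$k$-radially symmetric*. This means that (2) holds almost everywhere and that $e_3$ is an eigenvector of $Q$. (The rotation of the argument is misprinted in the definition in the arXiv version of [1]. Condition (2) is the one used in its proofs and stated in [2].)

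Theorem 1 contains that result in full, because the $H^1_{\rm loc}$ critical points considered there are smooth. Indeed, in two dimensions $Q\in L^p_{\rm loc}$ for all $p<\infty$, and $\Delta Q$ is a cubic polynomial in the entries of $Q$, so the usual elliptic bootstrap applies. Then (2) holds everywhere by continuity.

The proof in [1] has three stages.

1. It classifies symmetric maps and reduces the equation to an ODE system for two profiles $u,v$, using a conservation law and ODE uniqueness (Section 2).
2. It expands $u$ and $v$ at infinity with error $O(r^{-4})$, by diagonalising the linearised system and applying a barrier argument twice (Lemmas 4.2 and 4.3).
3. It chooses a perturbation according to the parity of $k$, performs a Hardy-type factorisation, and inserts the expansion (Section 5).

The expansion is needed because the bulk potential leaves a term in the second variation of order $r^{-2}$, the same order as the destabilising term.

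I know of no other proof of the theorem. Geng and Wang [4] proved an analogue for the singular Ball–Majumdar potential within a similar framework. For $k=\pm1$ there are stable symmetric solutions [2, 3], so the restriction on $k$ is sharp.

### What is new

The proof below uses a variation along which the bulk energy is exactly constant. This removes stages 1 and 2 and the Hardy factorisation, and one perturbation serves both parities. What remains is a second-order Taylor expansion and an evaluation at $Q_k$. The same argument covers general potentials and does not use the eigenvector hypothesis. Section 3, which is not needed for Theorem 1, also removes hypothesis (2) for the potential (1).

The physical mechanism is the "escape into the third dimension" of Cladis–Kléman [5] and Meyer [6]. The idea of tilting the director out of the plane on a distant, logarithmically long annulus comes from [1]. Building test directions from infinitesimal symmetries is a classical device; see [7] for a recent use on nematic interfaces.

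## 2. Proof of Theorem 1

For $w\in\mathbb R^3$, let $\hat w$ be the antisymmetric matrix with $\hat w\,y=w\times y$. Write $[A,B]=AB-BA$, and recall that $[\hat v,\hat w]=\widehat{v\times w}$. Set
$$
\nu=(\cos\varphi,\sin\varphi,0),\qquad \tau=(-\sin\varphi,\cos\varphi,0),
$$
$$
N=\hat\nu,\qquad T=\hat\tau,\qquad J=\hat e_3 .
$$
Then $\mathcal R(\theta)=e^{\theta J}$, and
$$
\partial_\varphi T=-N,\qquad [N,T]=J .
\tag{4}
$$

**Lemma.** *Let $f$ be as in Theorem 1, and let $Q$ be any smooth critical point. For $\xi\in C_c^\infty(0,\infty)$, the field $P=\xi(r)[T,Q]\in C_c^\infty(\mathbb R^2,\mathcal S_0)$ satisfies*
$$
2\mathcal L[Q](P)=\int_{\mathbb R^2}\Big\{\xi'^2\,\big|[T,Q]\big|^2+\frac{\xi^2}{r^2}\Big(\big|[N,Q]\big|^2-\partial_\varphi Q\cdot[J,Q]\Big)\Big\}\,dx .
\tag{5}
$$

*Proof.* Let $U=\exp(t\xi T)\in SO(3)$ and $Q^{(t)}=UQU^{-1}$. This is a smooth family of $\mathcal S_0$-valued maps. It equals $Q$ outside a fixed compact annulus, and $Q^{(t)}=Q+tP+O(t^2)$. Compute energies on a disc containing that annulus. Since the first variation at $Q$ vanishes,
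$$
\mathcal F(Q^{(t)})-\mathcal F(Q)=t^2\mathcal L[Q](P)+O(t^3).
$$
But $f(Q^{(t)})=f(Q)$ pointwise. Hence $2\mathcal L[Q](P)$ is the coefficient of $t^2$ in $\int|\nabla Q^{(t)}|^2$.

For $\partial=\partial_r$ or $\partial_\varphi$, we have
$$
\partial Q^{(t)}=U\big(\partial Q+[U^{-1}\partial U,\,Q]\big)U^{-1}.
$$
Here $U^{-1}\partial_rU=t\xi'T$, and by (4),
$$
\begin{aligned}
U^{-1}\partial_\varphi U&=(I-t\xi T)\Big(-t\xi N-\tfrac12t^2\xi^2(NT+TN)\Big)+O(t^3)\\
&=-t\xi N-\tfrac12t^2\xi^2J+O(t^3).
\end{aligned}
$$
Conjugation by $U$ preserves norms, so
$$
|\nabla Q^{(t)}|^2=\big|\partial_rQ+t\xi'[T,Q]\big|^2+\frac1{r^2}\Big|\partial_\varphi Q-t\xi[N,Q]-\tfrac12t^2\xi^2[J,Q]\Big|^2+O(t^3).
$$
The coefficient of $t^2$ is the integrand in (5). ∎

*Proof of Theorem 1.* Replacing $Q(x_1,x_2)$ by $Q(x_1,-x_2)$ preserves the energy and changes $k$ to $-k$. We may therefore assume $k\ge2$.

Differentiating (2) at $\psi=0$ gives $\partial_\varphi Q=\frac k2[J,Q]$. Thus (5) contains no derivatives of $Q$, and by (3) its coefficients can be evaluated at $Q_k$ up to errors $o(1)$ as $r\to\infty$. For any $w\in\mathbb R^3$,
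$$
[\hat w,Q_k]=s\big((w\times n)\otimes n+n\otimes(w\times n)\big),
\qquad\text{so}\qquad
\big|[\hat w,Q_k]\big|^2=2s^2|w\times n|^2 .
$$
Since $|e_3\times n|=1$, we obtain, uniformly in $\varphi$,
$$
\big|[T,Q]\big|^2\le2s^2+o(1),
$$
$$
\big|[N,Q]\big|^2-\tfrac k2\big|[J,Q]\big|^2=s^2\big(2|\nu\times n|^2-k\big)+o(1)\le-s^2+o(1).
$$
The last inequality holds for $k\ge3$ because $|\nu\times n|\le1$, and for $k=2$ because then $n=\nu$.

Fix a nonzero $\chi\in C_c^\infty(1,2)$ and take $\xi(r)=\chi(\lambda^{-1}\ln r)$, which is supported in $e^\lambda<r<e^{2\lambda}$. For large $\lambda$, (5) gives
$$
\mathcal L[Q](P)\le\pi s^2\int_0^\infty\Big(3\xi'^2-\frac{\xi^2}{2r^2}\Big)r\,dr
=\pi s^2\Big(\frac3\lambda\int_1^2\chi'^2-\frac\lambda2\int_1^2\chi^2\Big).
\tag{6}
$$
When $\lambda$ is large enough, the right side is negative and $e^\lambda>R$. ∎

This completes the proof of the main theorem of [1].

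## 3. Complement: removing the symmetry

Symmetry was used only to evaluate the term $\partial_\varphi Q\cdot[J,Q]$ in (5). For the quartic potential, an energy estimate can take its place.

**Theorem 2.** *Let $f$ and $s=s_+$ be given by (1), and let $|k|\ge2$. Then the conclusion of Theorem 1 holds for every critical point $Q\in H^1_{\rm loc}(\mathbb R^2,\mathcal S_0)$ satisfying (3).*

*Proof.* As before, $Q$ is smooth and we may assume $k\ge2$. Put $W=Q-Q_k$ and
$$
G=\Delta Q=-a^2Q-b^2\big(Q^2-\tfrac13|Q|^2I\big)+c^2|Q|^2Q ,
$$
which is the gradient of $f$ at $Q$. By (3), $Q$ and $G$ are bounded. Below, $C$ denotes constants independent of the large parameters $\rho$ and $\lambda$.

**Step 1. For all large $\rho$,**
$$
\int_{\rho<|x|<2\rho}|\nabla Q|^2\,dx\le C .
\tag{7}
$$

Let $Q_*=s_+\operatorname{diag}(\frac23,-\frac13,-\frac13)$. For diagonal $X\in\mathcal S_0$, the relation $2c^2s_+^2=b^2s_++3a^2$ gives
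$$
\begin{aligned}
D^2f(Q_*)[X,X]&=\big(c^2|Q_*|^2-a^2\big)|X|^2-2b^2\operatorname{tr}(Q_*X^2)+2c^2(Q_*\cdot X)^2\\
&=3a^2X_{11}^2+b^2s_+\big(X_{22}^2+X_{33}^2\big).
\end{aligned}
$$
This form is positive definite.

At each point $x$, choose a rotation that diagonalises $Q(x)$ with its eigenvalues in decreasing order. It also diagonalises $G(x)$. By (3), the diagonal form of $Q(x)$ tends to $Q_*$ as $|x|\to\infty$. Since $f$ is rotation-invariant, there is $\mu>0$ with $D^2f(Q)[G,G]\ge\mu|G|^2$ for large $|x|$. There the chain rule gives
$$
G\cdot\Delta G=D^2f(Q)[G,G]+\sum_{j}D^3f(Q)[G,\partial_jQ,\partial_jQ]\ge\mu|G|^2-C|G||\nabla Q|^2 .
$$
As in the proof of Kato's inequality, put $g=(|G|^2+\varepsilon^2)^{1/2}$. Then $|\nabla g|\le|\nabla G|$, so $g\Delta g\ge G\cdot\Delta G$. Hence
$$
\mu|G|^2/g\le\Delta g+C|\nabla Q|^2 .
\tag{8}
$$

Let $\eta(x)=\eta_1(|x|/\rho)$, where $\eta_1\in C_c^\infty(\frac12,3)$ equals $1$ on $[1,2]$, and set $E=\int\eta^2|\nabla Q|^2$. By scaling, the norms $\|\Delta(\eta^2)\|_{L^1}$, $\|\nabla\eta\|_{L^2}$ and $\|\eta\nabla Q_k\|_{L^2}$ do not depend on $\rho$. Multiply (8) by $\eta^2$, move the Laplacian onto $\eta^2$, and let $\varepsilon\to0$. This yields
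$$
\int\eta^2|G|\le C(1+E).
$$
Writing $\nabla Q=\nabla Q_k+\nabla W$ and integrating by parts, we get
$$
\begin{aligned}
E&=\int\eta^2\,\nabla Q\cdot\nabla Q_k-2\sum_j\int\eta\,\partial_j\eta\;W\cdot\partial_jQ-\int\eta^2\,W\cdot G\\
&\le C\sqrt E+C(1+E)\sup_{|x|>\rho/2}|W| .
\end{aligned}
$$
The supremum tends to zero as $\rho\to\infty$. Thus $E\le C$ for large $\rho$, which proves (7).

**Step 2. Conclusion.**

The map $X\mapsto[J,X]$ is antisymmetric on $\mathcal S_0$, and $\partial_\varphi Q_k=\frac k2[J,Q_k]$. Split $[J,Q]=[J,Q_k]+[J,W]$ and integrate the first resulting term by parts. On each circle this gives
$$
\int_0^{2\pi}\partial_\varphi Q\cdot[J,Q]\,d\varphi=\int_0^{2\pi}\Big\{\tfrac k2[J,Q]\cdot[J,Q_k]+\partial_\varphi Q\cdot[J,W]\Big\}\,d\varphi .
$$
The first term in braces is $ks^2+o(1)$, exactly as in Section 2. So, with the same $\xi$, the bound (6) holds with an additional error of at most
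$$
C\sup_{|x|>e^\lambda}|W|\int_{e^\lambda<|x|<e^{2\lambda}}\frac{|\nabla Q|}{|x|}\,dx .
$$
By (7) and the Cauchy–Schwarz inequality, each dyadic annulus contributes at most $C$ to this integral. There are $O(\lambda)$ such annuli, so the error is $o(\lambda)$. The negative term in (6) has order $\lambda$, and therefore $\mathcal L[Q](P)<0$ for all large $\lambda$. ∎
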